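# Eigenvalue accumulation at the Landau levels: a short proof with finite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sambou proved that a weak complex potential of constant phase can give the three-dimensional magnetic Schrödinger operator infinitely many non-real eigenvalues near each Landau level. He also located and counted them. We give a short, self-contained proof. The main step writes the operator as a rank-$n$ perturbation of an operator with no spectrum in the region under study. Its eigenvalues there are then the zeros of a nearly diagonal $n\times n$ determinant. The proof is uniform in the Landau level and turns the lower bound into an equality. It also shows that accumulation does not require Gaussian decay.

## 1. The theorem

Write points of $\mathbb R^3$ as $(x,t)\in\mathbb R^2\times\mathbb R$ and fix $b>0$. The Landau Hamiltonian in $L^2(\mathbb R^2)$ is
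$$H_\perp=\big(-i\partial_1+\tfrac b2x_2\big)^2+\big(-i\partial_2-\tfrac b2x_1\big)^2-b=\sum_{q\ge0}\Lambda_qP_q,\qquad \Lambda_q=2bq,$$
where the $P_q$ are its eigenprojections. We study
$$H=H_0+gV,\qquad H_0=H_\perp-\partial_t^2,\qquad g=\varepsilon e^{i\alpha},\quad \varepsilon>0,\quad 0<|\alpha|<\pi .$$
Throughout, $\pm$ is the sign of $\alpha$. The potential $V\ge0$ is bounded, measurable and not almost everywhere zero. Put $w(x)=\frac12\int V(x,t)\,dt$. We always assume
$$V(x,t)\le G(t),\qquad \int(1+t^2)G(t)\,dt<\infty,\qquad w\in L^p(\mathbb R^2)\ \text{ for some }p\in[1,\infty).\tag{H}$$
In part (iii) below we also assume
$$w(x)\le C_0e^{-c|x|^2}\quad\text{for some }C_0,c>0.\tag{G}$$

Let $T_q=P_qwP_q$, acting on $\operatorname{Ran}P_q$, and let $n_q(s,s')$ be the number of its eigenvalues in $(s,s')$. Let $N(\Omega)$ be the number of discrete eigenvalues of $H$ in $\Omega$, counted with algebraic multiplicity. Define the annuli and sectors
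$$\mathcal A_q(s,s')=\{s^2<|z-\Lambda_q|<s'^2\},\qquad \Sigma_q=\{\Lambda_q-e^{2i\alpha}k^2:\ k\ne0,\ |\arg k|<\theta\}.$$
Thus $\Sigma_q$ has vertex $\Lambda_q$, direction $2\alpha\mp\pi$ and opening $4\theta$.

**Theorem 1.** *Let $0<\theta<\pi/4$. If $|\alpha|\neq\pi/2$, assume also that $\theta<\min(\,||\alpha|-\pi/2|,\ \pi-|\alpha|\,)$. There is $\varepsilon_0>0$ such that the following hold for all $0<\varepsilon\le\varepsilon_0$ and all $q\ge0$.*

**(i)** *If $z\in\sigma(H)\setminus[0,\infty)$ and $\Lambda_q$ is a Landau level nearest to $z$, then*
$$z\in\Sigma_q,\qquad |z-\Lambda_q|\le4\varepsilon^2\|w\|_\infty^2 .$$
*If $|\alpha|<\pi/2$, there is no such $z$.*

**(ii)** *For $0<r<\sqrt b/2$ and $\tau>0$,*
$$N\Big(\mathcal A_q\big(\tfrac{2r}3,\tfrac{3r}2\big)\cap\{\pm\operatorname{Im}z>\tau r^2\}\Big)\le C\,n_q\Big(\frac r{2\varepsilon},\frac{4r}\varepsilon\Big),$$
*where $C=C(\alpha,\tau)$. If $|\alpha|\ne\pi/2$, this also holds for $\tau=0$, with $C=C(\alpha,\theta)$.*

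**(iii)** *Assume (G) and $|\alpha|>\pi/2$. There is a sequence $r_\ell\searrow0$, depending on $q$ but not on $\varepsilon$, such that for all $\ell$*
$$N\big(\mathcal A_q(\varepsilon r_{\ell+1},\varepsilon r_\ell)\cap\Sigma_q\big)=n_q(r_{\ell+1},r_\ell)\ge1 .$$
*In particular, non-real eigenvalues accumulate at every Landau level.*

This contains the main theorem of Sambou [S, Theorem 2.3]. In his notation, $W=e^{i\alpha}V$, $\mathbf W=w$ and $\nu=\tau r^2$. His assumption (A1) is $V\le CF(x)\langle t\rangle^{-m}$, with $m>3$ and $F$ bounded and in some $L^p$, $p<\infty$. It implies (H), and his (A3) implies (G). The other results of [S, §2] are deduced in Section 6.

### Previous work

The proof in [S] adapts the method that Bony, Bruneau and Raikov [BBR1] developed for resonances. Sambou used the same method for Pauli and Dirac operators [S2, S3]. I know of no other proof of the theorem.

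The abstract counting theorems of [BBR2] require holomorphy in a full neighbourhood of the threshold. As noted in [S2], they do not apply under power decay in $t$. The recent weak-coupling theory [BHSW] concerns non-magnetic operators, whose threshold singularity has rank one. Here it has infinite rank.

### What is new

In [S] the eigenvalues are first encoded in an infinite regularized determinant. The Birman–Schwinger function is then factorized, differently for (ii) and for (iii), and operator index theory carries the multiplicities through the factorizations.

We split the potential instead:
$$V=V^{1/2}(1-E)V^{1/2}+V^{1/2}EV^{1/2}.$$
Here $E$ is a projection whose rank is exactly the number $n_q$ in the theorem. The first term creates no spectrum in the region considered, and the second has finite rank. A single matrix (Lemma 3) then gives both (ii) and (iii).

| Used in [S] | Used here |
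|---|---|
| Schatten bounds for the resolvent (diamagnetic inequality, interpolation), and Hilbert–Schmidt continuity up to the real axis | One operator-norm bound, by Cauchy–Schwarz |
| Regularized determinants and their Lipschitz bounds | Determinants of finite matrices |
| The index of finite meromorphic operator functions | The scalar argument principle |
| The spectral gap lemma quoted from [BBR1] | A direct proof (Lemma 1) |

The conclusion is also stronger. Part (i) covers the whole plane, (ii) does not need $F\in L^1$, (iii) is an equality, and $\varepsilon_0$ is explicit and independent of $q$. Section 7, which is not needed for Theorem 1, proves accumulation without (G).

Several ideas are borrowed. Separating the threshold singularity goes back to Simon [Si]. Spectral windows, Jensen's inequality and contours through spectral gaps are used in [BBR1] and [S]. The multiplicity formula in Lemma 3 is the classical one of Weinstein and Aronszajn [K, §IV.6], and we include its proof.

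## 2. The Toeplitz operator

We use three standard facts about $\operatorname{Ran}P_q$. For the explicit formulas see, for example, [RW].

- Its elements are real analytic, since they solve an elliptic equation with polynomial coefficients.
- Every orthonormal basis $(\psi_j)$ satisfies $\sum_j|\psi_j(x)|^2=b/2\pi$.
- It has an orthonormal basis $(\phi_m)_{m\ge-q}$ of functions with distinct angular momenta. With $\xi=b|x|^2/2$, for $m\ge0$,
$$|\phi_m|^2=\frac b{2\pi}\frac{q!}{(m+q)!}\,\xi^mL_q^{(m)}(\xi)^2e^{-\xi},\qquad L_q^{(m)}(\xi)=\sum_{i=0}^q\binom{m+q}{q-i}\frac{(-\xi)^i}{i!}.$$

**Lemma 1.** *$T_q$ is compact and has infinitely many eigenvalues $\|w\|_\infty\ge\mu_1\ge\mu_2\ge\dots>0$. Under (G), put $\gamma=c/(2b+2c)$. Then there is a sequence $r_\ell\searrow0$, with $r_\ell\le\|w\|_\infty$, such that*
$$\operatorname{dist}(r_\ell,\sigma(T_q))\ge\gamma r_\ell,\qquad n_q(r_{\ell+1},r_\ell)\ge1 .$$

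*Proof.* For $s>0$, the positive operator $P_qw\mathbf 1_{\{w>s\}}P_q$ has finite trace $\frac b{2\pi}\int_{w>s}w$. It differs from $T_q$ by at most $s$ in norm, so $T_q$ is compact. A nonzero $f\in\operatorname{Ran}P_q$ is real analytic and hence nonzero almost everywhere. So $\langle T_qf,f\rangle=\int w|f|^2>0$, and there are infinitely many positive eigenvalues.

Condition (G) says that $w\le C_0e^{-a\xi}$ with $a=2c/b$. As $e^{-a\xi}$ is radial, $P_qe^{-a\xi}P_q$ is diagonal in the basis $(\phi_m)$. Since $|L_q^{(m)}(\xi)|\le(m+q+\xi)^q/q!$, its entries for $m\ge0$ satisfy
$$\lambda_m\le\frac1{m!}\int_0^\infty\xi^m(m+q+\xi)^{2q}e^{-(1+a)\xi}\,d\xi\le C_q(m+1)^{2q}(1+a)^{-m}.$$
By the min–max principle, $\mu_j\le C_0\sup_{m\ge j-q-1}\lambda_m$. Therefore
$$\liminf_j\frac{\mu_{j+1}}{\mu_j}\le\limsup_j\mu_j^{1/j}\le\frac1{1+a}<\frac{1-\gamma}{1+\gamma}.$$
So $\mu_j-\mu_{j+1}\ge\gamma(\mu_j+\mu_{j+1})$ for infinitely many $j$. Take for $r_\ell$ the corresponding midpoints $(\mu_j+\mu_{j+1})/2$. ∎

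## 3. A norm estimate, and the proof of (i)

Put $v=V^{1/2}$ and
$$M^2=\frac14\iint G(t)\max\big(|t-t'|^2,b^{-1}\big)G(t')\,dt\,dt',\qquad \delta=M\varepsilon .$$
By (H), $M$ is finite. The only smallness conditions needed for Theorem 1 are
$$4\varepsilon\|w\|_\infty<\sqrt b,\qquad 2\delta<\min(\tfrac16,\sin\theta),\qquad\text{and, for (iii),}\quad 2\delta<\gamma.\tag{1}$$
We assume them from now on. None involves $q$.

We first recall an algebraic identity. Let $L$ be a closed operator, $z\notin\sigma(L)$ and $R=(L-z)^{-1}$. Let $J$ be a bounded operator into some Hilbert space. Then
$$z\notin\sigma(L+gJ^*J)\iff 1+gJRJ^*\text{ is invertible},\tag{2}$$
and in that case
$$(L+gJ^*J-z)^{-1}=R-gRJ^*(1+gJRJ^*)^{-1}JR.\tag{3}$$
Indeed, $L+gJ^*J-z=(1+XY)(L-z)$ with $X=gJ^*$ and $Y=JR$. The operator $1+XY$ is invertible exactly when $1+YX$ is, and its inverse is then $1-X(1+YX)^{-1}Y$.

Fix $q$. Define $K:\operatorname{Ran}P_q\to L^2(\mathbb R^3)$ by $(Kf)(x,t)=2^{-1/2}v(x,t)f(x)$. Then $K^*K=T_q$. Hence
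$$B=\varepsilon KK^*$$
is compact and nonnegative, and its nonzero eigenvalues, with multiplicity, are the $\varepsilon\mu_j$.

For $z\notin[0,\infty)$ let $\kappa_j=\sqrt{\Lambda_j-z}$, with $\operatorname{Re}\kappa_j>0$. We use the coordinate
$$k=-e^{-i\alpha}\kappa_q,\qquad\text{so that}\qquad z=z(k)=\Lambda_q-e^{2i\alpha}k^2 .$$

**Lemma 2.** *If $z\notin[0,\infty)$ and $\Lambda_q$ is a Landau level nearest to $z$, then*
$$\Phi(z):=1+g\,v(H_0-z)^{-1}v=1-\frac Bk+A(z),\qquad\|A(z)\|\le\delta .$$

*Proof.* View $L^2(\mathbb R^3)$ as $L^2(\mathbb R_t;L^2(\mathbb R^2))$. Then $(H_0-z)^{-1}$ is convolution with the operator-valued function
$$\sum_j\frac{e^{-\kappa_j|t|}}{2\kappa_j}P_j=\frac{P_q}{2\kappa_q}+D(t),\qquad D(t)=\frac{e^{-\kappa_q|t|}-1}{2\kappa_q}P_q+\sum_{j\ne q}\frac{e^{-\kappa_j|t|}}{2\kappa_j}P_j .$$
The term $P_q/2\kappa_q$ contributes $gKK^*/\kappa_q=-B/k$ to $\Phi$.

We have $|e^{-\kappa_q|t|}-1|\le|\kappa_q||t|$, and $|\kappa_j|^2=|z-\Lambda_j|\ge b$ for $j\ne q$. The $P_j$ are mutually orthogonal, so $\|D(t)\|\le\frac12\max(|t|,b^{-1/2})$. The kernel of $A(z)$ is $g\,v(\cdot,t)D(t-t')v(\cdot,t')$. By Cauchy–Schwarz,
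$$\|A(z)\|^2\le\varepsilon^2\iint G(t)\,\|D(t-t')\|^2\,G(t')\,dt\,dt'\le\delta^2 .\qquad∎$$

**Proof of (i).** By (2) with $J=v$, the operator $\Phi(z)$ is not invertible. Since $1-B/k$ is normal, Lemma 2 and the Neumann series show that $|1-\mu/k|\le\delta$ for some $\mu\in\sigma(B)$. Hence $\mu>0$ and
$$|\arg k|\le\arcsin\delta<\theta,\qquad |k|\le\frac{\mu}{1-\delta}\le2\varepsilon\|w\|_\infty .$$
This is the first claim. If $|\alpha|<\pi/2$, then $|\alpha+\arg k|<\pi/2$. This gives $\operatorname{Re}\kappa_q=-\operatorname{Re}(e^{i\alpha}k)<0$, which is impossible. ∎

## 4. Reduction to a matrix

The coordinate $k$ maps the half-plane $\{\pm\operatorname{Im}z>0\}$ conformally onto the quadrant
$$\Gamma=\{\rho e^{i\varphi}:\ \rho>0,\ \pi/2<\pm(\alpha+\varphi)<\pi\}.$$
Let $I=(s,s')$ with $0<s<s'$. Put $E=\mathbf 1_I(B)$, and let $B_I$ be the restriction of $B$ to $\operatorname{Ran}E$. This space has dimension $n=n_q(s/\varepsilon,s'/\varepsilon)$. Define the open set
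$$U_I=\{k\in\Gamma:\ |k|<\sqrt b,\ \operatorname{dist}(k,\sigma(B)\setminus I)>2\delta|k|\}.$$

**Lemma 3.** *There is a holomorphic $n\times n$ matrix function on $U_I$,*
$$S(k)=1-\frac{B_I}k+\mathcal E(k),\qquad\|\mathcal E(k)\|\le2\delta,$$
*such that $z(k)\in\sigma(H)$ if and only if $\det S(k)=0$. An isolated zero of order $m$ gives a discrete eigenvalue of algebraic multiplicity $m$. (If $n=0$, read $\det S=1$.)*

*Proof.* Put $E'=1-E$ and write
$$H=H'+g\,vEv,\qquad H'=H_0+g\,vE'v .$$
Let $k\in U_I$ and $z=z(k)$. Lemma 2 applies because $|z-\Lambda_q|<b$.

*Step 1: $z\notin\sigma(H')$.* On $\operatorname{Ran}E'$, the normal operator $1-B/k$ has an inverse of norm at most $1/(2\delta)$. By the Neumann series, $E'\Phi E'$ has an inverse there of norm at most $1/\delta$. By (2) with $J=E'v$, the resolvent $R'=(H'-z)^{-1}$ exists.

*Step 2: the matrix.* Now take $J=Ev$ and define $S=1+gJR'J^*$ on $\operatorname{Ran}E$. It is holomorphic. By (2), $z\in\sigma(H)$ if and only if $\det S=0$. Substituting the expression (3) for $R'$ gives
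$$S=E\Phi E-E\Phi E'\,(E'\Phi E')^{-1}E'\Phi E .$$
Since $B$ commutes with $E$, this is $1-B_I/k+\mathcal E$ with
$$\mathcal E=EAE-EAE'\,(E'\Phi E')^{-1}E'AE,\qquad\|\mathcal E\|\le\delta+\delta\cdot\delta^{-1}\cdot\delta=2\delta .$$

*Step 3: multiplicities.* Apply (3) with $L=H'$, and integrate over a small circle in the $z$-plane around an isolated zero of $\det S$. Since $R'$ is holomorphic inside the circle, the Riesz projection of $H$ is
$$\Pi=-\frac1{2\pi i}\oint(H-z)^{-1}dz=\frac1{2\pi i}\oint gR'J^*S^{-1}JR'\,dz .$$
The last integrand is continuous and has rank at most $n$, so the integral converges in trace norm. Using $\partial_zS=gJR'^2J^*$ and cyclicity of the trace, we get
$$\operatorname{rank}\Pi=\operatorname{tr}\Pi=\frac1{2\pi i}\oint\operatorname{tr}(S^{-1}\partial_zS)\,dz=\frac1{2\pi i}\oint\frac{\partial_z\det S}{\det S}\,dz .$$
This is the order of the zero, which is the same in $z$ and in $k$. ∎

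## 5. Counting the zeros

**Proof of (iii).** Take $r_\ell$ from Lemma 1 and put
$$I=(\varepsilon r_{\ell+1},\varepsilon r_\ell),\qquad \Omega=\{k:\ |k|\in I,\ |\arg k|<\theta\}.$$
Then $z(\Omega)$ is the region in (iii), and $\overline\Omega\subset\Gamma$ by the choice of $\theta$. If $k\in\overline\Omega$ and $\mu\in\sigma(B)\setminus I$, Lemma 1 gives $\mu\le(1-\gamma)|k|$ or $\mu\ge(1+\gamma)|k|$. Hence $\overline\Omega\subset U_I$ by (1).

For every $\mu\in\sigma(B)$, we have $|1-\mu/k|\ge\gamma$ on the two arcs of $\partial\Omega$, and $|1-\mu/k|\ge\sin\theta$ on its two straight sides. Both bounds exceed $2\delta$. So for $0\le u\le1$ the function
$$\det\big(1-B_I/k+u\,\mathcal E(k)\big)$$
has no zero on $\partial\Omega$. By the argument principle, its number of zeros in $\Omega$ does not depend on $u$. At $u=0$ the zeros are the $n_q(r_{\ell+1},r_\ell)$ eigenvalues of $B_I$. At $u=1$ they correspond to the eigenvalues of $H$, by Lemma 3. ∎

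**Proof of (ii).** Put $I=(r/2,4r)$ and $Q=\{k\in\Gamma:\ 3/5<|k|<2\}$. If $k\in rQ$ and $\mu\in\sigma(B)\setminus I$, then $|k-\mu|\ge|k|/6$. Hence $rQ\subset U_I$.

Since $\Gamma$ is a quadrant, we can fix $k_0\in Q$ with $|k_0|=1$ and $|\operatorname{Im}k_0|\ge\frac12$. On $rQ$ we have $\|S\|\le1+\frac{20}3+\frac16<8$. All singular values of $S(rk_0)$ are at least $\frac12-\frac16$. So $f(k)=\det S(rk)$ satisfies
$$\sup_Q|f|\le8^n,\qquad|f(k_0)|\ge3^{-n}.\tag{4}$$

The spectral points in the region of (ii) correspond to zeros of $f$ in the compact set
$$Q_\tau=\{k\in\Gamma:\ \tfrac23\le|k|\le\tfrac32,\ \pm\operatorname{Im}(-e^{2i\alpha}k^2)\ge\tau\}\subset Q .$$
Map $Q$ conformally onto the unit disc, sending $k_0$ to $0$. The image of $Q_\tau$ lies in a disc $\{|\zeta|\le\rho\}$ with $\rho=\rho(\alpha,\tau)\in(0,1)$. If $f$ has $N$ zeros in $Q_\tau$, Jensen's inequality gives $|f(k_0)|\le\rho^N\sup_Q|f|$. By (4),
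$$N\le\frac{\log24}{\log(1/\rho)}\,n .$$

It remains to treat $\tau=0$. If $|\alpha|<\pi/2$, there is nothing to count, by (i). If $|\alpha|>\pi/2$, then (i) puts the points to be counted in $\Sigma_q$. There $\pm\operatorname{Im}z\ge c_0|z-\Lambda_q|$ with $c_0=c_0(\alpha,\theta)>0$, so the case $\tau=4c_0/9$ already counts them all. ∎

This completes the proof of Theorem 1.

## 6. The other results of [S]

**The only accumulation points.** No discrete eigenvalue lies on $[0,\infty)$, because $[0,\infty)\subset\sigma(H)$. Indeed, for nonzero $\phi\in\operatorname{Ran}P_0$ and $\chi\in C_c^\infty(\mathbb R)$, and real $\lambda$, the functions $\phi(x)e^{i\lambda t}j^{-1/2}\chi(t/j)$ are approximate eigenfunctions for $\lambda^2$ as $j\to\infty$.

So for $|\alpha|<\pi/2$ there are no discrete eigenvalues at all. For $|\alpha|>\pi/2$, (i) and (ii) show that they can accumulate only at Landau levels. Moreover, let $\eta^2<2b$ and $4\varepsilon^2\|w\|_\infty^2\le2b-\eta^2$. By (i), every discrete eigenvalue with $|z-\Lambda_q|<\eta^2$ lies in $\Sigma_q$. These statements give [S, Corollary 2.1 and Theorem 2.4].

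**The preliminary upper bounds.** Theorems 2.1 and 2.2 of [S] concern complex potentials $W$ with $s=\|W\|_\infty$ small. They bound the number of eigenvalues in $\mathcal A_q(r,2r)$ for $r<r_0<\sqrt{5/2}\,r$, and the proof takes $r_0=\sqrt s$.

For a fixed majorant $G$ and small $s$, these annuli contain no non-real spectrum. To see this, apply Lemma 2 to $V=|W|$ with the majorant $\min(G,s)$. It gives
$$\|v(H_0-z)^{-1}v\|\le\|w\|_\infty/r+M .$$
As $s\to0$, we have $M\to0$ by dominated convergence. Splitting the integral for $w$ at $|t|=s^{-1/3}$ gives $\|w\|_\infty=O(s^{2/3})$. So the norm is eventually less than $1$, and $H_0+W-z$ is invertible by the argument for (2).

## 7. Accumulation without Gaussian decay

**Theorem 2.** *Assume only (H), and let $\pi/2<|\alpha|<\pi$. For all sufficiently small $\varepsilon$, non-real eigenvalues of $H$ accumulate at every Landau level.*

Together with Theorem 1(i), this proves Conjecture 2.1 of [S] at weak coupling. We make no claim at arbitrary coupling.

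*Proof. Step 1: choice of scale.* Fix $q$ and $\varepsilon$, and let $\psi_j$ be orthonormal eigenfunctions of $T_q$. By convexity,
$$\sum_j\mu_j^p\le\sum_j\int w^p|\psi_j|^2\le\frac b{2\pi}\int w^p<\infty .$$
For $i\in\mathbb Z$, let $a_i$ be the number of eigenvalues of $B$ in $2^{-i}[\frac34,\frac32)$. Then $a_i\le C2^{pi}$. By Lemma 1, $a_{i_0}\ge1$ for arbitrarily large $i_0$.

Given such an $i_0$, choose $i$ to maximize $a_i2^{-(p+1)|i-i_0|}$. The maximum is at least $1$, so $a_i\ge1$ and $i\to\infty$ as $i_0\to\infty$. Maximality gives $a_{i'}\le2^{(p+1)|i'-i|}a_i$ for all $i'$.

Put $r=2^{-i}$. The number $n$ of eigenvalues $\mu$ of $B$ in $I=(r/2,4r)$ is at most $a_{i-2}+\dots+a_{i+1}\le4^{p+2}a_i$. Let $\omega$ be the probability measure on $[\frac12,4]$ giving mass $1/n$ to each of the points $\mu/r$. We have found arbitrarily small $r$ for which
$$\omega\big([\tfrac34,\tfrac32]\big)\ge4^{-p-2}.\tag{5}$$

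*Step 2: passage to the limit.* Suppose the theorem fails along a sequence $\varepsilon\to0$, with $q$ depending on $\varepsilon$. Use the notation of the proof of (ii). For each $\varepsilon$, choose $r$ satisfying (5) and so small that $f$ has no zero in $Q$.

Then $h=\frac1n\log|f|$ is harmonic in $Q$. By (4), $h\le\log8$ and $h(k_0)\ge-\log3$. By Harnack's inequality and weak compactness, along a subsequence $h$ converges to a harmonic function $h_\infty$ and $\omega$ converges weakly to a measure $\omega_\infty$. The limit $\omega_\infty$ still satisfies (5).

Fix a non-real $k\in Q$. Then $S(rk)=(1-B_I/(rk))(1+Y)$, where $\|Y\|\le2\delta|k|/|\operatorname{Im}k|\to0$. Once $\|Y\|<1$, we have $(1-\|Y\|)^n\le|\det(1+Y)|\le(1+\|Y\|)^n$. Hence
$$h_\infty(k)=\int\log|1-y/k|\,d\omega_\infty(y),\qquad k\in Q\setminus\mathbb R .$$
Both sides are locally integrable in $Q$. Taking distributional Laplacians gives $\omega_\infty(Q)=0$. But $[\frac34,\frac32]\subset Q$ because $|\alpha|>\pi/2$. This contradicts (5). ∎
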